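\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{natbib}

\newcommand{\diff}{\mathrm{d}}
\newcommand{\hatl}{\hat{\lambda}}
\newcommand{\Ln}{\Lambda^{(n)}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{cond}{Condition}
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{Empirical Bayes in Bayesian learning:\\ short proofs of the limit theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the hyperparameters of a prior are chosen by maximum marginal likelihood, the estimate (MMLE) is expected to approach the value that most favors the true parameter. Rizzelli, Rousseau and Petrone established this for priors that may degenerate in some components, for increasing dimension, and for overfitted mixtures. We give short proofs that never approximate the marginal likelihood. For identifiable models, changing one block of hyperparameters shows that a non-oracle MMLE would leave posterior mass away from the truth. A single inequality then covers regular, degenerate and high-dimensional cases. It is proved under two explicit conditions, formulated here, and for search sets of product form, a requirement that cannot be dropped. For overfitted mixtures, a monotonicity argument reduces the problem to one fixed prior. It treats the MMLE and the Kullback--Leibler minimizer together, and improves the known rate from $\log\log n/\log n$ to $1/\log n$.
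\end{abstract}

\section{Introduction}\label{sec:intro}

A statistician who has settled on a class of priors $\{\pi_\lambda,\ \lambda\in\Lambda\}$ often lets the data choose $\lambda$, by maximizing the marginal likelihood. \cite{RRP}, henceforth RRP, call this practice \emph{empirical Bayes in Bayes}. The data are generated by a single value $\theta_0$, so there is no true $\lambda$ to be estimated, and one has to ask what the maximum marginal likelihood estimate (MMLE) $\hatl_n$ converges to.

\cite{PRS} gave the answer when $\sup_\lambda\pi_\lambda(\theta_0)<\infty$: the MMLE approaches the \emph{prior-oracle} values, which maximize $\pi_\lambda(\theta_0)$. In nonparametric problems, \cite{RS} located the MMLE through the contraction rates associated with different $\lambda$. The main theorem of RRP, their Theorem 2.1, extends the parametric result to priors that factorize over a possibly growing number of blocks, some of which may have unbounded density at $\theta_0$.

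Automatic relevance determination \citep{Tip} shows where the difficulty lies. Regression coefficients receive independent priors $\beta_j\sim\mathcal N(0,\tau_j)$. As soon as one true coefficient vanishes, $\sup_\tau\pi_\tau(\beta_0)$ is infinite whatever the other variances are, and the usual Laplace approximation is not uniform in $\tau$. With many coefficients, small errors in the factors of the prior can also accumulate in their product. RRP report that degeneracy and increasing dimension call for dedicated techniques.

Overfitted mixtures with Dirichlet $\mathcal D(\lambda,\ldots,\lambda)$ weights raise a different problem. \cite{RM} described the posterior for fixed $\lambda$. The MMLE, however, is random and tends to zero, so their theorem cannot be applied at $\hatl_n$. In their second limit result, Theorem 2.6, RRP show that the MMLE and the Kullback--Leibler (KL) minimizer are of order at most $\log\log n/\log n$, and they suggest that this rate may be sharp.

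\subsection{Contributions and structure of the paper}\label{sec:contrib}

We prove both limit results by comparing marginal likelihoods with each other.

In Section \ref{sec:ident} we compare $\hatl_n$ with a vector that differs from it in one block. The other factors of the two priors coincide, so their size and their number play no role. The proof of Theorem \ref{theo:MMLE} is one chain of inequalities, with no distinction between regular and degenerate blocks. We derive its conditions from standard ones, and verify them in the regression example of RRP for the same range of dimensions, $p=o(n/\log n)$.

In Section \ref{sec:mix} we use that the posterior is an exponential family in $\lambda$. Information on a single fixed prior then bounds the derivative of the log marginal likelihood for all $\lambda$. The resulting Theorem \ref{theo:mix} has a stronger conclusion than Theorem 2.6 of RRP, and shows that the factor $\log\log n$ is not needed.

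Two qualifications concern the scope of Theorem \ref{theo:MMLE}. First, RRP place their Conditions B.1--B.2 and all proofs in a supplement, which was not available to us. Their main text describes these conditions as a control of the penalized likelihood ratio away from $\theta_0$ and of the prior near $\theta_0$. Conditions \ref{c:tail}--\ref{c:prior} below are our formulation of these two requirements. We have not checked that B.1--B.2 imply them, and we could not compare the proofs line by line. Second, we maximize over a product set, as is automatic for the unrestricted MMLE. Example \ref{ex:counter} shows that the denseness assumption displayed in the statement of RRP does not suffice by itself.

Several ingredients are borrowed. Separating a neighborhood of $\theta_0$ from its complement, and obtaining consistency of the empirical Bayes posterior from the maximality of $\hatl_n$, go back to \cite{PRS}. The block structure and the semimetric are due to RRP. Varying one hyperparameter at a time is familiar in sparse Bayesian learning \citep{FT}. The score identity used for mixtures is the classical one for incomplete data from an exponential family \citep{DLR}. Section \ref{sec:final} has some final remarks, and all proofs are in the Supplement at the end of the paper.

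\section{Limit behavior of the MMLE}\label{sec:limit}

The data $Y$ have density $p_\theta^{(n)}$, $\theta\in\Theta$, and the proper prior $\Pi_\lambda$ has density $\pi_\lambda$ with respect to a measure $\nu$. The marginal likelihood and the MMLE are
\[
m_\lambda=\int p_\theta^{(n)}(Y)\,\pi_\lambda(\theta)\,\diff\nu(\theta),
\qquad
\hatl_n\in\arg\max_{\lambda\in\Ln}m_\lambda,\qquad \Ln\subseteq\Lambda .
\]
We write $\Pi_\lambda(\cdot\mid Y)$ for the posterior, and $P_0$, $E_0$ for probability and expectation under the true density $p_0^{(n)}=p_{\theta_0}^{(n)}$. Outer probability is used for suprema when needed.

\subsection{Results for identifiable models}\label{sec:ident}

Following RRP, let $\theta=(\theta_1,\ldots,\theta_k)$, $\Lambda=\Lambda_1\times\cdots\times\Lambda_k$ and
\[
\pi_\lambda(\theta)=\prod_{j=1}^k\pi_j(\theta_j\mid\lambda_j),
\qquad
q_{0,j}=\sup_{\lambda_j\in\Lambda_j}\pi_j(\theta_{0,j}\mid\lambda_j)\in(0,\infty].
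\]
The number of blocks $k$ may depend on $n$. The oracle set $\Lambda_j^*$, assumed nonempty, consists of the limits in $\bar\Lambda_j$ of sequences along which $\pi_j(\theta_{0,j}\mid\cdot)$ tends to $q_{0,j}$. We put $\Lambda^*=\prod_j\Lambda_j^*$. With $h(x)=x/(1+x)$ and $h(\infty)=1$, define
\[
a_j(\lambda_j)=h\{\pi_j(\theta_{0,j}\mid\lambda_j)\},\qquad a_j^*=h(q_{0,j}),
\]
where $a_j$ is given the value $a_j^*$ on $\Lambda_j^*$. The semimetrics of RRP are $d_j(\lambda_j,\lambda_j')=|a_j(\lambda_j)-a_j(\lambda_j')|$ and $d=\max_jd_j$. Thus
\[
d_j(\lambda_j,\Lambda_j^*)=a_j^*-a_j(\lambda_j),\qquad
d(\lambda,\Lambda^*)=\max_j d_j(\lambda_j,\Lambda_j^*).
\]
We assume that the MMLE exists and that $0<m_{\hatl_n}<\infty$, with probability tending to one.

\subsubsection{Convergence of the MMLE}

Given radii $\epsilon_n>0$, let $U_n=\{\theta:\max_j\|\theta_j-\theta_{0,j}\|\le\epsilon_n\}$.

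\begin{cond}[Likelihood away from $\theta_0$]\label{c:tail}
In $P_0$-probability,
\[
\rho_n:=\frac{\sup_{\lambda\in\Ln}\int_{U_n^c}p_\theta^{(n)}(Y)\,\diff\Pi_\lambda(\theta)}{\sup_{\lambda\in\Ln}m_\lambda}\longrightarrow0 .
\]
\end{cond}

\begin{cond}[Prior near $\theta_0$]\label{c:prior}
For every $\delta>0$ there is $\eta\in(0,1)$ such that, for all large $n$ and each $j\le k$, some $v_j\in\Lambda_j$ satisfies
\begin{equation}\label{eq:gap}
\pi_j(t\mid\lambda_j)\le(1-\eta)\,\pi_j(t\mid u)
\end{equation}
whenever $\|t-\theta_{0,j}\|\le\epsilon_n$ and $\lambda_j,u\in\Lambda_j$ have $d_j(\lambda_j,\Lambda_j^*)\ge\delta$ and $d_j(u,v_j)<\eta$.
\end{cond}

Condition \ref{c:prior} concerns one block at a time. It asks that the advantage of a good hyperparameter over a poor one, which holds at $\theta_{0,j}$ by definition, persist nearby. It puts no upper bound on densities close to the oracle.

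\begin{theo}\label{theo:MMLE}
Assume Conditions \ref{c:tail}--\ref{c:prior}, and let $\Ln=\prod_j\Ln_j$ satisfy $\sup_{\lambda\in\Lambda}d(\lambda,\Ln)\to0$. Then $d(\hatl_n,\Lambda^*)\to0$ in $P_0$-probability.

If moreover $\Lambda_j^*=\{\lambda_j^*\}$ and $\lambda_j\mapsto d_j(\lambda_j,\lambda_j^*)$ has a continuous inverse at $0$, meaning that $d_j(\lambda_j,\lambda_j^*)\to0$ forces $\lambda_j\to\lambda_j^*$, then $\|\hatl_{n,j}-\lambda_j^*\|\to0$ in $P_0$-probability.
\end{theo}

The proof is in Section \ref{app:MMLE}. It shows that, for large $n$,
\begin{equation}\label{eq:key}
d(\hatl_n,\Lambda^*)\ge\delta\quad\Longrightarrow\quad\Pi_{\hatl_n}(U_n^c\mid Y)\ge\eta .
\end{equation}
This implication is deterministic, and it does not involve $k$ or the finiteness of the $q_{0,j}$.

\begin{rem}\label{rem:weak}
The proof uses less than is assumed. Condition \ref{c:tail} may be replaced by any hypothesis that gives $\Pi_{\hatl_n}(U_n^c\mid Y)\to0$ in probability. Inequality \eqref{eq:gap} is needed for just one $u\in\Ln_j$, which may depend on $n$ and $\lambda_j$. Exact maximization can be relaxed to $m_{\hatl_n}\ge\{1-o_{P_0}(1)\}\sup_{\Ln}m_\lambda$.
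\end{rem}

\subsubsection{Checking the conditions}

Both conditions follow from assumptions of the usual kind. Let $R_n(\theta)=p_\theta^{(n)}(Y)/p_0^{(n)}(Y)$ and $K_n(\theta)=-E_0\log R_n(\theta)$.

\begin{prop}\label{prop:check}
{\rm(a)} Let $r_n\to\infty$ and $c>2$. Let $w_n>0$ be penalties with $\int w_n\,\diff\Pi_\lambda\le1$ for all $\lambda\in\Ln$, for instance $w_n\equiv1$. Suppose that
\[
P_0\Big(\sup_{\theta\notin U_n}R_n(\theta)/w_n(\theta)\le e^{-cr_n}\Big)\to1,
\]
and that there are $\lambda_n^\circ\in\Ln$ and sets $B_n\subseteq\Theta$ with
\[
\Pi_{\lambda_n^\circ}(B_n)\ge e^{-r_n},\qquad \sup_{B_n}K_n\le r_n,\qquad
\sup_{B_n}E_0|\log R_n+K_n|=o(r_n).
\]
Then Condition \ref{c:tail} holds.

{\rm(b)} Suppose that the range of each $a_j$ on $\Lambda_j$ is an interval, as it is when $a_j$ is continuous and $\Lambda_j$ is connected. Suppose also that, for every $C<\infty$,
\begin{equation}\label{eq:equi}
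\omega_n(C):=\max_j\ \sup_{\lambda_j:\ \pi_j(\theta_{0,j}\mid\lambda_j)\le C}\ \ \sup_{\|t-\theta_{0,j}\|\le\epsilon_n}
\big|\pi_j(t\mid\lambda_j)-\pi_j(\theta_{0,j}\mid\lambda_j)\big|\to0 .
\end{equation}
Then Condition \ref{c:prior} holds.
\end{prop}

The proof is in Section \ref{app:check}. Part (a) rests on the standard lower bound for a marginal likelihood; see, e.g., \cite{GV}.

\begin{ex}[Sparse regression]\label{ex:reg}
Let $Y\sim\mathcal N_n(X\beta,\sigma^2I_n)$, with $\beta\in\mathbb R^p$ and $p=o(n/\log n)$. Independently, let $\beta_j\sim\mathcal N(0,\tau_j)$, and let $\sigma^2$ have a fixed, continuous and positive density. Assume that the eigenvalues of $X^TX/n$ lie in $[c_1,c_2]$ and that the nonzero $|\beta_{0,j}|$ lie in $[b_1,b_2]$, for positive constants $c_1,c_2,b_1,b_2$. Take $\Ln=[\underline\tau_n,\infty)^p$ for any positive sequence $\underline\tau_n\to0$. The hypotheses of Theorem \ref{theo:MMLE} are verified in Section \ref{app:ex}, and give
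\[
\max_{j\le p}|\hat\tau_{n,j}-\beta_{0,j}^2|\to0\quad\text{in $P_0$-probability},
\]
however many coefficients vanish.
\end{ex}

\subsubsection{The shape of the search set}

The product form of $\Ln$ holds for $\Ln=\Lambda$, for boxes and rectangular grids, and for any set when $k=1$. In partially degenerate problems some requirement of this kind is unavoidable.

\begin{ex}\label{ex:counter}
Let $Y\sim\mathcal N_2(\theta,I_2/n)$, $\theta_0=(0,1)$ and $\theta_j\sim\mathcal N(0,\tau_j)$, so that the oracle is $(0,1)$. Take
\[
\Ln=[1/\log n,\infty)^2\cup\{(1/n,2)\}.
\]
Conditions \ref{c:tail}--\ref{c:prior} and denseness hold, as in Example \ref{ex:reg}. The marginal likelihood is
\[
m_\tau=\mathcal N(Y_1;0,\tau_1+1/n)\,\mathcal N(Y_2;0,\tau_2+1/n).
\]
It is $O_{P_0}(\sqrt{\log n})$ uniformly on the square. At $(1/n,2)$ it is of exact order $\sqrt n$ in probability, because $nY_1^2\sim\chi_1^2$. Hence $\hat\tau_{n,2}=2$ with probability tending to one, and $d(\hatl_n,\Lambda^*)$ does not tend to zero.
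\end{ex}

\begin{rem}
In the regular case the product form can be removed. Suppose that $k$ and the $q_{0,j}<\infty$ are fixed and that \eqref{eq:equi} holds, and let $Q=\prod_jq_{0,j}$. Then $\pi_\lambda(\theta)-\pi_\lambda(\theta_0)\to0$ uniformly in $\theta\in U_n$ and $\lambda\in\Lambda$. If $d(\lambda,\Lambda^*)\ge\delta$, then $\pi_\lambda(\theta_0)\le(1-2\eta)Q$ with $2\eta=\delta/\max_jq_{0,j}$. Denseness gives $\lambda_n'\in\Ln$ with $\pi_{\lambda_n'}(\theta_0)\to Q$. For large $n$ we therefore have $\pi_\lambda\le(1-\eta)\pi_{\lambda_n'}$ on $U_n$, and the proof continues from \eqref{eq:chain} below.
\end{rem}

\subsection{Overfitted finite mixtures}\label{sec:mix}

Now let $Y_1,\ldots,Y_n$ be i.i.d.\ from $f_0=\sum_{j=1}^{K_0}p_j^og_{\gamma_j^o}$, with positive weights and distinct $\gamma_j^o$. The model has $K>K_0$ components:
\[
f_\theta=\sum_{j=1}^Kp_jg_{\gamma_j},\qquad
(p_1,\ldots,p_K)\sim\mathcal D(\lambda,\ldots,\lambda),\qquad
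\gamma_j\overset{iid}\sim\pi_\gamma .
\]
The $\gamma_j$ are independent of the weights, and $\pi_\gamma$ is continuous and positive on their domain, a subset of $\mathbb R^{d_0}$.

Like RRP, we work under the assumptions of \cite{RM}, which we take in their original form (Assumptions 1--5 there). They are: posterior contraction in $L_1$ at rate $n^{-1/2}$ up to logarithms; three times differentiability of $\gamma\mapsto g_\gamma$, with moment conditions; an integrability condition; strong identifiability; and a condition on the prior, which holds here. We need them for just one value $\lambda_0\in(0,d_0/2)$. They enter in two ways only.

\begin{itemize}
\item[(M1)] \citep[Theorem 1]{RM}. For $b<1/2$, let $A_n$ be the set of $\theta$ whose $K-K_0$ smallest weights sum to at most $n^{-b}$. Then $E_0\,\Pi_{\lambda_0}(A_n\mid Y)\to1$.
\item[(M2)] For some $r>0$, let $\overline g_j$ and $\underline g_j$ be the supremum and infimum of $g_\gamma$ over $\|\gamma-\gamma_j^o\|\le r$, and let $G=\max_{j\le K_0}\overline g_j/\underline g_j$. Then $E_0\log G(Y_1)<\infty$. This is weaker than their moment condition $E_0G(Y_1)^3<\infty$.
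\end{itemize}

Statement (M1) concerns one fixed prior. It involves no comparison of marginal likelihoods and no uniformity in $\lambda$. Statement (M2) serves only to make the KL divergences finite.

\begin{theo}\label{theo:mix}
Assume {\rm(M1)--(M2)}. Let $c>2(K-1)/(K-K_0)$ and $u_n=c/\log n$. Let $L_n>0$ satisfy $\limsup_n\log L_n/\log n<\lambda_0/c$; in particular, $L_n$ may be any constant $M$. Then:
\begin{itemize}
\item[\rm(a)] with $P_0$-probability tending to one, $m_\lambda<m_{u_n}$ for all $\lambda\in(u_n,L_n]$;
\item[\rm(b)] for all large $n$, $KL(p_0^{(n)}\Vert m_\lambda)>KL(p_0^{(n)}\Vert m_{u_n})$ for all $\lambda\in(u_n,L_n]$.
\end{itemize}
Consequently, any MMLE $\hatl_n$ and any KL minimizer $\lambda_n^*$ over $(0,L_n]$ satisfy
\[
\hatl_n=O_{P_0}(1/\log n),\qquad\lambda_n^*=O(1/\log n).
\]
\end{theo}

The proof is in Section \ref{app:mix}. The bound has the same order as the maximizer of the prior probability of $K_0>1$ clusters, which RRP identify as the oracle for this problem. Parts (a) and (b) remain meaningful when the optimum is only approached as $\lambda\to0$.

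\section{Final remarks}\label{sec:final}

To locate the MMLE, it is enough to find a better competitor for each poor hyperparameter. In identifiable models the competitor is obtained by replacing one block, and in mixtures it is the deterministic value $c/\log n$. Neither comparison requires the order of magnitude of the marginal likelihood, which is the quantity that degeneracy and non-identifiability make hard to compute.

We have not revisited the results of RRP on KL minimizers in identifiable models or on higher order merging. Theorem \ref{theo:mix} is an upper bound, and we make no claim about the limit of $\hatl_n\log n$.

\appendix
\section*{Supplementary material}

\section{Proofs}

\subsection{Proof of Theorem \ref{theo:MMLE}}\label{app:MMLE}

Fix $\delta>0$ and take $\eta$ from Condition \ref{c:prior}. Let $n$ be so large that the condition applies and $\sup_\lambda d(\lambda,\Ln)<\eta$.

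Suppose that $d(\hatl_n,\Lambda^*)\ge\delta$, so that $d_j(\hatl_{n,j},\Lambda_j^*)\ge\delta$ for some $j$. By denseness there is $u\in\Ln_j$ with $d_j(u,v_j)<\eta$. Replace the $j$th block of $\hatl_n$ by $u$, and call the result $\lambda'$. It lies in the product set $\Ln$. The priors $\pi_{\hatl_n}$ and $\pi_{\lambda'}$ differ only in their $j$th factor, so \eqref{eq:gap} gives $\pi_{\hatl_n}\le(1-\eta)\pi_{\lambda'}$ on $U_n$. Therefore
\begin{equation}\label{eq:chain}
m_{\hatl_n}\,\Pi_{\hatl_n}(U_n\mid Y)
=\int_{U_n}p_\theta^{(n)}(Y)\,\pi_{\hatl_n}(\theta)\,\diff\nu(\theta)
\le(1-\eta)\,m_{\lambda'}
\le(1-\eta)\,m_{\hatl_n}.
\end{equation}
This proves \eqref{eq:key}. Since $m_{\hatl_n}$ is the denominator of $\rho_n$, we also have $\Pi_{\hatl_n}(U_n^c\mid Y)\le\rho_n$. Hence
\[
P_0\{d(\hatl_n,\Lambda^*)\ge\delta\}\le P_0(\rho_n\ge\eta)+o(1)\to0 .
\]
The second assertion follows from $d_j(\hatl_{n,j},\lambda_j^*)\le d(\hatl_n,\Lambda^*)$ and the continuity of the inverse. \qed

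\subsection{Proof of Proposition \ref{prop:check}}\label{app:check}

(a) With probability tending to one, $\int_{U_n^c}R_n\,\diff\Pi_\lambda\le e^{-cr_n}$ for all $\lambda\in\Ln$. Let $Q_n$ be $\Pi_{\lambda_n^\circ}$ conditioned on $B_n$. Fubini's theorem and Markov's inequality give $\int|\log R_n+K_n|\,\diff Q_n=o_{P_0}(r_n)$. By Jensen's inequality,
\[
\int R_n\,\diff\Pi_{\lambda_n^\circ}\ge\Pi_{\lambda_n^\circ}(B_n)\exp\Big(\int\log R_n\,\diff Q_n\Big)\ge e^{-2r_n-o_{P_0}(r_n)} .
\]
As $c>2$, it follows that $\rho_n\to0$ in probability.

(b) Fix $\delta\in(0,1]$ and a block $j$. If no $\lambda_j$ has $a_j(\lambda_j)\le a_j^*-\delta$, there is nothing to prove. Otherwise, since the range of $a_j$ is an interval, we can choose $v_j$ with $a_j(v_j)=a_j^*-\delta/2$. For any such $\lambda_j$ and any $u$ with $d_j(u,v_j)<\delta/4$,
\[
a_j(\lambda_j)+\delta/4\le a_j(u)\le1-\delta/4 .
\]
The function $h$ is increasing and $1$-Lipschitz, so with $C=4/\delta$,
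\[
\pi_j(\theta_{0,j}\mid\lambda_j)+\delta/4\le\pi_j(\theta_{0,j}\mid u)\le C .
\]
Once $\omega_n(C)\le\delta/16$, every $t$ with $\|t-\theta_{0,j}\|\le\epsilon_n$ satisfies $\pi_j(t\mid\lambda_j)+\delta/8\le\pi_j(t\mid u)\le2C$. This gives \eqref{eq:gap} with $\eta=\delta/(16C)=\delta^2/64$, which is smaller than $\delta/4$. \qed

\subsection{Proof of Theorem \ref{theo:mix}}\label{app:mix}

\emph{Finiteness.} The set $B=\{\theta:\ p_j\ge p_j^o/2,\ \|\gamma_j-\gamma_j^o\|\le r,\ j\le K_0\}$ has positive prior mass, and $f_\theta\ge f_0/(2G)$ on it. Thus $m_\lambda\ge\Pi_\lambda(B)\,p_0^{(n)}(Y)\prod_i\{2G(Y_i)\}^{-1}$. By (M2), $m_\lambda$ is almost surely positive and every $KL(p_0^{(n)}\Vert m_\lambda)$ is finite.

\medskip\noindent
\emph{A bound on the score.} Let $T=-\sum_{j=1}^K\log(Kp_j)$. It is nonnegative, by the inequality of arithmetic and geometric means. From the form of the Dirichlet density, $m_\lambda=D(\lambda)Z(\lambda)$, where
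\[
D(\lambda)=\frac{\Gamma(K\lambda)}{K^{K\lambda}\,\Gamma(\lambda)^K},\qquad
Z(\lambda)=\int e^{-\lambda T}\,p_\theta^{(n)}(Y)\prod_{j=1}^K\frac{\pi_\gamma(\gamma_j)}{p_j}\,\diff p\,\diff\gamma .
\]
By Gauss's multiplication formula, $D(\lambda)$ is a constant multiple of $\prod_{i=1}^{K-1}\{\Gamma(\lambda+i/K)/\Gamma(\lambda)\}$. The digamma function $\psi$ is increasing, so
\[
(\log D)'(\lambda)\le(K-1)\{\psi(\lambda+1)-\psi(\lambda)\}=(K-1)/\lambda .
\]
The function $Z$ is nonincreasing. It is almost surely finite at $1,1/2,1/3,\ldots$, because each $m_\lambda$ is a probability density in $Y$. So it is a Laplace transform that is finite on $(0,\infty)$, and we may differentiate under the integral. We find that $-(\log Z)'(\lambda)=t(\lambda)$, the posterior mean of $T$ under $\Pi_\lambda(\cdot\mid Y)$, and that $-t'(\lambda)$ is the posterior variance of $T$. Hence $t$ is nonnegative and nonincreasing, and
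\begin{equation}\label{eq:score}
\frac{\partial}{\partial\lambda}\log m_\lambda\le\frac{K-1}{\lambda}-t(\lambda_0)\,\mathbf 1\{\lambda\le\lambda_0\},\qquad\lambda>0 .
\end{equation}

\medskip\noindent
\emph{Conclusion.} Choose $b<1/2$ with $(K-K_0)b>(K-1)/c$. On $A_n$ at least $K-K_0$ weights are at most $n^{-b}$, so
\[
t(\lambda_0)\ge S_n:=\{(K-K_0)b\log n-K\log K\}\,\Pi_{\lambda_0}(A_n\mid Y).
\]
By (M1), $S_n/\log n\to(K-K_0)b$ in $L_1(P_0)$. Therefore $S_n\ge(K-1)/u_n$ with probability tending to one, and $E_0S_n\ge(K-1)/u_n$ for large $n$.

Let $n$ be so large that $u_n<\lambda_0$. Integrating \eqref{eq:score} from $u_n$ to $\lambda>u_n$ gives
\begin{equation}\label{eq:int}
\log m_\lambda-\log m_{u_n}\le(K-1)\log(\lambda/u_n)-(\lambda\wedge\lambda_0-u_n)\,S_n .
\end{equation}
If $S_n$ is replaced by $(K-1)/u_n$, the right-hand side becomes
\[
(K-1)\Big\{\log\frac{\lambda}{u_n}+1-\frac{\lambda\wedge\lambda_0}{u_n}\Big\}.
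\]
For $u_n<\lambda\le\lambda_0$ this is negative, since $\log x<x-1$ for $x>1$. For $\lambda_0<\lambda\le L_n$ the term in braces is at most $\log L_n+\log(1/u_n)+1-(\lambda_0/c)\log n$, which tends to $-\infty$. This proves (a). The expectation of the left-hand side of \eqref{eq:int} is $KL(p_0^{(n)}\Vert m_{u_n})-KL(p_0^{(n)}\Vert m_\lambda)$, so taking expectations in \eqref{eq:int} proves (b). \qed

\section{Details for Example \ref{ex:reg}}\label{app:ex}

We treat $v=\sigma^2$ as a separate block with only one hyperparameter value, and write $v_0=\sigma_0^2$.

\medskip\noindent
\emph{Condition \ref{c:tail}.} Let $e=Y-X\beta_0$ and $\Delta=\beta-\beta_0$, and let $H$ be the projection on the columns of $X$. Then $\|e\|^2/n\to v_0$ in probability and $\|He\|^2=O_{P_0}(p)$. So $v_n^\pm=(\|e\|^2\pm2\|He\|^2)/n\to v_0$ in probability. From $2|e^TX\Delta|\le2\|He\|^2+\|X\Delta\|^2/2$ we get
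\[
v_n^-+\tfrac12c_1\|\Delta\|^2\le\|Y-X\beta\|^2/n\le v_n^++\tfrac32c_2\|\Delta\|^2 .
\]
Moreover,
\[
-\frac2n\log R_n(\beta,v)=\log\frac v{v_0}+\frac{\|Y-X\beta\|^2}{nv}-\frac{\|e\|^2}{nv_0}.
\]
The left inequality thus gives, uniformly in $(\beta,v)$,
\[
-\frac2n\log R_n(\beta,v)\ge\Big\{\log\frac v{v_n^-}+\frac{v_n^-}v-1\Big\}+\frac{c_1\|\Delta\|^2}{2v}-o_{P_0}(1).
\]
Fix $\epsilon>0$. The term in braces is nonnegative, and with probability tending to one it is bounded away from zero on $|v-v_0|>\epsilon$. The next term is bounded away from zero when $|v-v_0|\le\epsilon$ and $\|\Delta\|>\epsilon$. Hence, with probability tending to one, $R_n\le e^{-c_\epsilon n}$ outside the cube of half-width $\epsilon$ around $(\beta_0,v_0)$, for some $c_\epsilon>0$.

On the cube of half-width $1/n$, the right inequality gives $\log R_n\ge-o_{P_0}(n)$ uniformly. Under $\tau=(1,\ldots,1)$ this cube has prior mass at least $(c_3/n)^{p+1}=e^{-o(n)}$, for some $c_3>0$. So Condition \ref{c:tail} holds for every fixed radius $\epsilon$, and therefore for radii $\epsilon_n$ that tend to zero slowly enough.

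\medskip\noindent
\emph{Condition \ref{c:prior}.} We apply Proposition \ref{prop:check}(b). The Gaussian density satisfies
\[
|\partial_t\,\mathcal N(t;0,\tau)|\le\min(1/\tau,\,1/t^2).
\]
If $\beta_{0,j}=0$, then $\mathcal N(0;0,\tau)\le C$ implies $1/\tau\le2\pi C^2$. If $\beta_{0,j}\ne0$, then $1/t^2\le4/b_1^2$ for $|t-\beta_{0,j}|\le b_1/2$. These bounds do not depend on $j$, and the prior density of $v$ is continuous, so \eqref{eq:equi} holds.

\medskip\noindent
\emph{Denseness and Euclidean convergence.} As $\tau\to0$, $a_j(\tau)$ tends to $1$ for null coefficients and to $0$ for the others, uniformly in $j$. Thus $\sup_\lambda d(\lambda,\Ln)\to0$, and Theorem \ref{theo:MMLE} applies.

For null coefficients, $a_j(\tau)\to1$ forces $\tau\to0$. For the others, $\mathcal N(\beta_{0,j};0,\tau)=|\beta_{0,j}|^{-1}\mathcal N(1;0,\tau/\beta_{0,j}^2)$, and $x\mapsto\mathcal N(1;0,x)$ increases up to $x=1$ and then decreases, strictly. Since $b_1\le|\beta_{0,j}|\le b_2$, the inverses are continuous at $0$ uniformly in $j$. This gives the stated convergence. \qed

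\end{document}
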